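\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dL}{\mathsf{dL}}
\newcommand{\LD}{\mathcal{L}_D}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\folr}{\mathrm{FOL}_{\R}}
\newcommand{\ThB}{\mathrm{Th}_{\mathrm B}}
\DeclareMathOperator{\st}{st}
\renewcommand{\phi}{\varphi}

\title{Exact Normal Forms and Relative Completeness\\ for Differentially-Defined Functions}
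\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Platzer and Qian showed that differential dynamic logic ($\dL$) is complete up to numerical perturbations for the bounded theory of the real field with all differentially-defined functions, and that their approximations converge for \emph{pure} formulas. This article removes the purity hypothesis. Every bounded formula is \emph{provably and exactly} equivalent to a Boolean combination of pure existential formulas, computable without any oracle. Hence all bounded formulas admit convergent approximations in real arithmetic. Moreover, every true bounded sentence is provable, with no perturbation, from a single true equation $h(1)=0$. Both results follow from a new model completeness theorem for definably complete fields with restricted solutions of arbitrary polynomial differential equations.
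\end{abstract}

\section{Introduction}

By Tarski's theorem \cite{Tar}, each formula of real arithmetic ($\folr$) can be turned into a Boolean combination of polynomial inequalities, by an algorithm and with a proof. Special functions destroy this property. Platzer and Qian \cite{PQ} recovered an approximate version of it for $\R_D$, the real field expanded with the solutions of polynomial initial value problems. From a formula $\phi$ with bounded quantifiers and a tolerance $\delta$ they compute $\folr$ formulas for which $\dL$ proves
\[
\mathcal A^\forall(\phi,\delta)\rightarrow\phi\rightarrow\mathcal A^\exists(\phi,\delta)
\]
on a given box. They show that one of the two sides converges to $\phi$ if $\phi$ is \emph{pure}, meaning that its negation-free prenex form uses only $>$ or only $\geq$ \cite[Theorem~5.9]{PQ}. For other formulas the two sides may carry no information at all.

\begin{example}[A mixed formula]\label{ex}
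The formula $\phi(c)\equiv\exists x{\in}[0,1]\,(x>0\land e^x-1=cx)$ defines the interval $(1,e-1]$. Its universal perturbations hold for no $c$, since an equation cannot hold throughout an interval of values. Its existential perturbations hold for every $c$, since $x$ may be tiny. Nevertheless $\phi$ is equivalent to $\neg(1-c\geq0)\land e^1-1-c\geq0$, and each of these two pure constituents is easy to approximate.
\end{example}

Platzer and Qian ask whether some other procedure converges on \emph{all} bounded formulas. They refute this for the expansion of $\R$ by all computable functions, whose bounded theory is at least as hard as arithmetic \cite[Theorem~5.14]{PQ}. This article gives a positive answer for $\R_D$, by showing that the rewriting in Example~\ref{ex} is always possible and always provable.

The proofs take place in a first-order theory $\cT$, derivable in $\dL$, which has just two kinds of axioms beyond those of ordered fields: the differential equations on bounded intervals, and the least upper bound principle for definable sets. The results are as follows.
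\begin{enumerate}
\item \emph{Exact normal form} (Theorem~\ref{thm:nf}). On any box, every bounded formula is provably equivalent to a computable Boolean combination of formulas $\exists y{\in}B\;e(x,y)=0$, where $B$ is a box and $e$ a term.
\item \emph{Convergence for all formulas} (Theorem~\ref{thm:conv}). Every bounded formula is the pointwise limit of a computable sequence of $\folr$ formulas, with a computable bound on how often the truth value changes.
\item \emph{Completeness relative to one equation} (Theorem~\ref{thm:rel}). For every true bounded sentence $\phi$ there is a differentially-defined $h$ such that $h(1)=0$ is true and $h(1)=0\rightarrow\phi$ is provable.
\item \emph{Tameness of the axioms} (Theorem~\ref{thm:transfer}, Corollary~\ref{cor:omin}). The theory $\cT$ is model complete and all its models are o-minimal.
\end{enumerate}

None of these results assumes a conjecture. The article does \emph{not} settle whether the equation in (3) can be dropped. Dropping it would decide the theory of the restricted exponential function and the bounded continuous Skolem problem, which are known to be decidable only conditionally \cite{MW,COW}. Result (3) shows that such equations are the only possible source of incompleteness.

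\section{Related Works}

\noindent\textbf{\emph{Approximate and robust completeness}}: The axiomatization of \cite{PQ} adds proofs to $\delta$-decidability \cite{GAC}, building on completeness for open properties of compact initial value problems \cite{PQ24}. Later work treats robust reachability \cite{AP} and robust safety \cite{PQ26}. The exact completeness statements in these works require openness or robustness. Without such hypotheses, $\dL$ is complete relative to oracles at least as hard as arithmetic \cite{Pla12}. The oracle in result (3) only tests whether one computable number vanishes.

\medskip\noindent\textbf{\emph{Model completeness and effectivity}}: Over the real numbers themselves, model completeness for restricted analytic functions closed under derivatives is due to Gabrielov \cite{Gab}. Miller \cite{Mil} made it algorithmic relative to an oracle that tests whether a coordinate vanishes on a nonsingular solution set. A Turing reduction of the bounded theory to the halting problem should be regarded as implicit in his work. Binyamini \cite{Bin} proved effective o-minimality for Noetherian functions, with effective bounds on the format of existential definitions. Result (1) differs from these in giving an algorithm with no oracle, together with derivations from fixed axioms.

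For derivability one must work in all models of the axioms, where true equations between constants might fail. The closest result is by Berarducci and Gallinaro \cite{BG}, who proved that the theory of definably complete \emph{restricted exponential} fields is model complete. They use Ax's transcendence theorem and the o-minimality of definably complete Pfaffian structures \cite{FS,Hie}. Theorem~\ref{thm:transfer} covers all differentially-defined functions and uses neither. Passing from model completeness to completeness through nonsingular zeros is the strategy of Macintyre and Wilkie \cite{MW,Wil}.

\medskip\noindent\textbf{\emph{Monomialization}}: The order reduction in Section~\ref{sec:mon} is the classical Newton--Puiseux argument with a Tschirnhaus transformation, used for model completeness in \cite{RSW}. The idea of retaining algebraic differential equations under division by passing to the derivations $x\partial_x$ is taken from \cite{Bin}. The rational weights are modelled on the monomial foliations of \cite{Bel,ABTW}. Lemma~\ref{lem:support} is an integration-free variant of Levinson's asymptotic theorem \cite{Lev}. It takes the place of analyticity, which is unavailable in a general model.

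\section{Preliminaries}

\subsection{Differentially-Defined Functions}

Consider an initial value problem (IVP) $x'=p(x)$, $x(t_0)=X$ with polynomial $p$ and rational data, for which $\dL$ proves that the solution $\Phi$ exists for all time. As in \cite{PQ}, the language $\LD$ of $\R_D$ extends ordered rings by rational constants and a unary symbol for each coordinate of each such $\Phi$. For algorithmic purposes a symbol comes with its existence proof. A formula is \emph{bounded} if every quantifier ranges over a closed interval whose endpoints are terms, and $\ThB(\R_D)$ is the set of true bounded sentences. A \emph{box} is a product of compact rational intervals.

\begin{definition}[Compact formulas]
A formula is \emph{compact} if it is built from inequalities $e\geq0$, for $\LD$-terms $e$, using $\land$, $\lor$ and existential quantification over boxes.
\end{definition}

Compact formulas are $\geq$-pure, and they include equations.

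The calculus $\dL$ is that of \cite{Pla17,PT,TP,GTMP}. Axioms may be instantiated with first-order $\LD$-formulas as domain constraints, as uniform substitution allows. This is more liberal than the grammar in \cite{PQ}, which has $\folr$ constraints. It is needed only for the clock $x'=1$, in Lemma~\ref{lem:dl}. The statements about $\cT$ and about computability do not depend on it.

\subsection{Definably Complete Fields}

\begin{definition}[The theory $\cT$]
Let $c_n(t)=\max(-n,\min(t,n))$. For every IVP as above and every integer $n>|t_0|$, the language of $\cT$ has symbols $\Phi^n$, read as $\Phi\circ c_n$. Its axioms are those of ordered fields together with:
\begin{itemize}
\item[(DC)] Every nonempty set that is definable with parameters and bounded above has a supremum.
\item[(ODE)] $\Phi^n(t_0)=X$, $\Phi^n=\Phi^{n+1}\circ c_n$, and $\Phi^n$ has derivative $p(\Phi^n)$ on $(-n,n)$.
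\end{itemize}
\end{definition}

Models of (DC) are real closed. Their definable functions obey elementary calculus, including the intermediate value, mean value, Taylor and implicit function theorems \cite{Ser}. They also obey \emph{Gr\"onwall's inequality}: if $w\geq0$ and $|w'|\leq Lw$ on an interval of length at most $n$, with $L,n\in\N$, then $w(t)\leq(1+n)^{L(1+n)}w(u)$ for all $t,u$ in it. Indeed, $w(t)(1+|t-u|)^{-L(1+n)}$ does not increase as $t$ moves away from $u$.

For $M\models\cT$, let $\cO$ be the ring of \emph{finite} elements, those bounded by an integer. Let $\mu$ be its ideal of infinitesimals and $\st:\cO\to\R$ the standard part. The $\Phi^n$ glue to a function $\Phi$ on $\cO$.

\begin{lemma}[Standard parts]\label{lem:st}
For every $\LD$-term $e$ and finite tuple $a$ in $M\models\cT$, the value $e(a)$ is defined and finite, and $\st e(a)$ is the value of $e$ at $\st a$ in $\R_D$.
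\end{lemma}
\begin{proof}
See Appendix~\ref{app:proofs}.
\end{proof}

Thus $\cT$ proves every true strict numerical bound for a term on a box. A bounded formula whose free variables range over a box can therefore be read in the language of $\cT$, by replacing $\Phi$ with $\Phi^n$ for large $n$.

\begin{lemma}[Derivability]\label{lem:dl}
$\dL$ proves the axioms of $\cT$, and hence every bounded sentence that $\cT$ proves.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:dl}.
\end{proof}

\section{Exact normal forms}

This section derives the normal form from a transfer theorem, which is proved in Section~\ref{sec:mon}.

\begin{theorem}[Provable normal form]\label{thm:nf}
Given a bounded formula $\phi(x)$ and a box $B$, one can compute a Boolean combination $\psi(x)$ of formulas $\exists y{\in}B_i\;e_i(x,y)=0$, with boxes $B_i$ and terms $e_i$, together with proofs in $\cT$ and in $\dL$ of
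\[
\forall x{\in}B\;(\phi\leftrightarrow\psi).
\]
\end{theorem}

\begin{theorem}[Transfer]\label{thm:transfer}
Let $E$ be a real closed subfield of $M\models\cT$. Assume one of the following.
\begin{enumerate}
\item[(a)] $E$ is a substructure of $M$ and a model of $\cT$.
\item[(b)] Every compact formula with parameters in $E\cap\cO$ that has a solution in $\cO$ has one in $E\cap\cO$.
\end{enumerate}
Then $E$ is an existentially closed substructure of $M$. In particular, $\cT$ is model complete.
\end{theorem}

The last assertion is Robinson's test applied to (a). It makes every formula equivalent to an existential one, so by the Tarski--Vaught test $E$ is an \emph{elementary} substructure in case (b) too.

\begin{proof}[Proof of Theorem~\ref{thm:nf}]
Let $a,a'$ be finite tuples in $\aleph_1$-saturated models $M,M'$ of $\cT$ that satisfy the same compact formulas. We show that they have the same type.

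Suppose a compact formula $\chi(a,z)$ has a solution in a box $B'$. Choose a maximal set $\Sigma(x,z)\ni\chi$ of compact formulas such that $\Sigma(a,z)$ is finitely satisfiable in $B'$. Solvability of a finite conjunction in $B'$ is itself expressed by a compact formula. So $\Sigma$ is finitely satisfiable in $B'$ over $a'$ as well, and maximal with this property. If $c,c'\in B'$ realize $\Sigma$ over $a,a'$ respectively, then $(a,c)$ and $(a',c')$ both satisfy exactly the compact formulas in $\Sigma$.

Repeat this step countably often. This gives sets $A\supseteq a$ and $A'\supseteq a'$ of finite elements, and a bijection $A\to A'$ extending $a\mapsto a'$ that preserves compact formulas in both directions. We can arrange that each compact formula over $A$ with a finite solution has a solution in $A$. The same then holds for $A'$.

The set $A$ is a ring closed under the function symbols, and it contains every finite quotient of two of its elements. Its fraction field $E$ therefore satisfies $E\cap\cO=A$. A polynomial over $E$ with a root in $M$ has a root in $E$, because either that root or its reciprocal is finite. So $E$ is real closed and satisfies (b), and likewise for the fraction field $E'$ of $A'$. The bijection extends to an isomorphism between $E\preceq M$ and $E'\preceq M'$. Hence $a$ and $a'$ have the same type.

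By the compactness theorem, $\phi$ is $\cT$-equivalent on $B$ to a Boolean combination of compact formulas. To reach the stated shape, replace $e\geq0$ by $\exists z{\in}[-n,n]\;e=z^2$ for large $n$. Then pull out the quantifiers and combine equations by products and sums of squares. Since $\cT$ is computably enumerable, a search through proofs finds $\psi$. Lemma~\ref{lem:dl} gives the $\dL$ proof.
\end{proof}

\section{Monomialization}\label{sec:mon}

This section proves Theorem~\ref{thm:transfer}. The plan is to surround a given point of $M$ by a region, parametrized over $E$, on which the relevant terms behave like monomials. Their signs are then constant, so any $E$-point of the region can replace the given point.

Fix $E\subseteq M$ satisfying (a) or (b). In case (b), $E$ is a substructure because $w=\Phi_i(t)$ is compact. The hypotheses and the conclusion are first-order properties of the pair $(M,E)$, so we may assume that this pair is $\aleph_1$-saturated. This has two consequences.
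\begin{itemize}
\item[(S1)] Every element of $\mu$ is smaller than some element of $\mu\cap E$.
\item[(S2)] $E$ contains a copy of the field $\R$, with $\cO=\R+\mu$.
\end{itemize}
For (S2), $\st$ maps $E\cap\cO$ onto $\R$, and the residue field of a real closed field lifts to a subfield. We fix such a copy and use only its ordered field structure.

For functions on a set, write $f\lesssim g$ if $|f|\leq n|g|$ throughout for a single $n\in\N$. Write $f\asymp g$ if $f\lesssim g\lesssim f$, and $f\approx g$ if $f-g$ is $\mu$-valued. Norms of tuples are Euclidean.

The first definition collects operations under which $E$ is closed.

\begin{definition}[Functions over $E$]
The sets $\cE_s$ of functions $\mu^s\to M$, for $s\geq0$, are the smallest with the following properties.
\begin{itemize}
\item[(F1)] They contain the coordinates and the constants in $E\cap\cO$. They are closed under $+$, $\cdot$, application of function symbols, and substitution of $\mu$-valued members for the variables.
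\item[(F2)] If $f,g\in\cE_s$, $g$ has no zero and $f\lesssim g$, then $f/g\in\cE_s$.
\item[(F3)] Let $g\in\cE_{s+1}$ be $\mu$-valued, with all difference quotients in the last variable in $[1/n,n]$ for some $n\in\N$. Then the function sending $y$ to the root $w\in\mu$ of $g(y,w)=0$ lies in $\cE_s$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:E}
Every $f\in\cE_s$ is bounded by an integer and maps $(\mu\cap E)^s$ into $E$.
\end{lemma}
\begin{proof}
By induction, $f$ is bounded, and there is a compact formula $\chi_f(y,w)$ over $E\cap\cO$ that expresses $w=f(y)$ for $y\in\mu^s$ and finite $w$. For (F1) and (F2), quantify over the intermediate values. For (F3), use
\[
\exists u{\in}[-1,1]\,\bigl(\chi_g(y,0,u)\land w^2\leq n^2u^2\bigr)\land\chi_g(y,w,0).
\]
The root exists by the intermediate value theorem on the interval $|w|\leq n|g(y,0)|$, and it is unique. This settles case (b).

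In case (a), the same induction shows that for $y$ in $E$ we have $f(y)\in E$ and $E\models\chi_f(y,f(y))$. Only (F3) needs comment. Compact formulas pass upward from $E$ to $M$, so $\chi_g$ defines $g(y,\cdot)$ inside $E$ on the interval above. This function is Lipschitz and changes sign, so it has a root in the model $E$.
\end{proof}

The set $E\cE_s=\{cf: c\in E,\ f\in\cE_s\}$ is a ring. By (F1) and (F2), those of its members that are bounded by an integer lie in $\cE_s$.

\begin{definition}[Charts]
A \emph{monomial} is a function $cx^\alpha$ on $M_{>0}^r$ with $c\in E_{>0}$ and $\alpha\in\Q^r$. A point $\xi\in M_{>0}^r$ is \emph{independent} if each nonconstant monomial is infinitesimal or infinite at $\xi$. A \emph{polytope} is a subset of $M_{>0}^r$ given by finitely many inequalities $m(x)<1$ with $m$ a monomial. A \emph{chart} is a set $C=P\times\mu^s$, where $P$ is a polytope, together with a base point $(\xi,\eta)\in C$ such that $\xi$ is independent. Its coordinates are $(x,y)$, and its \emph{derivations} are $\theta_i=x_i\,\partial/\partial x_i$ and $\partial_j=\partial/\partial y_j$.
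\end{definition}

To \emph{shrink} a chart is to replace $P$ by a smaller polytope containing $\xi$. By (S1), a monomial that is infinitesimal at $\xi$ becomes $\mu$-valued after shrinking. Hence, after shrinking, any finitely many monomials compare on all of $P$ as they do at $\xi$. As $E$ is real closed, every chart contains $E$-points.

A \emph{ray} of $P$ is a curve $\gamma(t)=(c_1t^{n_1},\dots,c_rt^{n_r})$, with $c_i\in E_{>0}$ and $n_i\in\Q$, that lies in $P$ for all small $t>0$. Constant rays are allowed.

\begin{definition}[Tame functions]
A function $f:C\to M$ is \emph{tame} if:
\begin{itemize}
\item[(T1)] $f$ is $C^\infty$ and is the restriction of a definable function;
\item[(T2)] $f\approx\kappa$ for a real constant $\kappa$, written $\st f$;
\item[(T3)] for every ray $\gamma$ there is an integer $N\geq1$ such that $f(\gamma(t^N),y)$ and all its partial derivatives extend continuously to $t=0$, where they restrict to members of $E\cE_s$.
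\end{itemize}
\end{definition}

By (T3) for constant rays and Lemma~\ref{lem:E}, tame functions map $E$-points into $E$. Nonconstant rays will be needed because $M$ may have positive elements below all of $E_{>0}$.

Let $R$ be a ring of tame functions that contains the $y_j$, is closed under the derivations, and is the localization of a finitely generated $\R$-algebra at the kernel of $\st$. Then $R$ is a Noetherian local ring with residue field $\R$. Let $\fp$ be its maximal ideal. The derivations extend continuously to the $\fp$-adic completion $\widehat R$. Moreover,
\begin{equation}\label{eq:theta}
\theta_iR\subseteq\fp .
\end{equation}
To see this, let $x_i$ run from $\xi_i$ to $2\xi_i$ with the other coordinates fixed at the base point. This segment lies in $C$, and the increment of $f\in R$ along it is infinitesimal. So $\theta_if$ is infinitesimal somewhere, and hence everywhere by (T2).

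\begin{definition}[Monomial rings]
A \emph{weight vector} is an element $u\in\widehat R$ such that $\partial_ju=0$ and $\theta_iu\in\Q u$ for all $i,j$. A ring $R$ as above is a \emph{monomial ring} if the $y_j$ and the weight vectors generate a dense $\R$-subalgebra of $\widehat R$. Let $\cN(C)$ be the union of all monomial rings on $C$. A \emph{chart map} is a map $\pi:C'\to C$ such that each $x_i\circ\pi$ is a monomial and each $y_j\circ\pi$ lies in $\cN(C')$. It need not match the base points.
\end{definition}

Intuitively, $R$ records a system of algebraic differential equations whose formal solutions are power series in monomials. This excludes behaviour such as $x^{\sqrt2}$ or $x\log x$. Call an ideal \emph{stable} if it is closed under all the derivations.

\begin{lemma}[Stable ideals]\label{lem:ideal}
Let $I$ be a stable ideal of a monomial ring $R$.
\begin{enumerate}
\item $I\widehat R$ is generated by weight vectors.
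\item Let $\theta=\theta_r$, and let $J\subseteq\fp$ be the ideal generated by $\theta R$. There are generators $f_i$ of $I$ and $g_j$ of $J$, and rationals $\alpha_i$ and $\beta_j\neq0$, such that
\[
\theta f_i-\alpha_if_i\in JI,\qquad \theta g_j-\beta_jg_j\in J^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq:theta}, a weight vector that is a unit is killed by all $\theta_i$, so we may subtract its residue. Hence there is a surjection $\R[[Y,Z]]\to\widehat R$ sending $Y$ to $y$ and the finitely many $Z_k$ to weight vectors. The derivations lift to the operators $\partial/\partial Y_j$ and $\sum_k\alpha_{ki}Z_k\,\partial/\partial Z_k$. The preimage $H$ of $I\widehat R$ is stable, and it is closed like every ideal.

If $G\in H$, then $G(0,Z)=\sum_\nu(-Y)^\nu\partial^\nu G/\nu!$ lies in $H$. Applying this to the derivatives of $G$ shows that all its coefficients with respect to $Y$ lie in $H$. Each joint eigencomponent of such a coefficient also lies in $H$, since modulo any power of the maximal ideal it is obtained by applying a polynomial in the $\theta_i$. These components generate $H$.

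(2) The same presentation shows that $J\widehat R$ is generated by the images of those $Z_k$ whose $\theta$-eigenvalue is nonzero. Let $K$ be $I$ or $J$. Then $K$ is closed under $\theta$, and $K\widehat R$ is generated by eigenvectors with eigenvalues in a finite set $S\subset\Q$, where $0\notin S$ if $K=J$. The operator $\theta$ is $\widehat R$-linear on $K\widehat R/JK\widehat R$, so $\prod_{\alpha\in S}(\theta-\alpha)$ kills this module. By faithful flatness it maps $K$ into $JK$. Now split each generator of $K$ as $u=\sum_{\alpha\in S}L_\alpha(\theta)u$, where the $L_\alpha$ are the Lagrange polynomials of $S$.
\end{proof}

\begin{lemma}[Closure properties]\label{lem:closure}\leavevmode
\begin{enumerate}
\item $\cN(C)$ is a ring closed under the derivations. It contains $E\cap\cO$ and all $\mu$-valued monomials.
\item If $f\in\cN(C)$ and $\pi:C'\to C$ is a chart map, then $f\circ\pi\in\cN(C')$. So chart maps compose.
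\item If $g\in\cN(C)$ and $\st g=0\neq\st\partial_sg$, then the solution $y_s=\omega(x,y_1,\dots,y_{s-1})$ of $g=0$ lies in $\cN(P\times\mu^{s-1})$.
\item Let $I$ be a stable ideal of a monomial ring and $\ell$ a monomial. If $u/\ell$ satisfies (T2) for all $u\in I$, then all these quotients lie in $\cN(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:proofs}.
\end{proof}

The next lemma turns the algebraic information of Lemma~\ref{lem:ideal} into estimates that hold across arbitrarily many orders of magnitude.

\begin{lemma}[Supporting powers]\label{lem:support}
Let $\vec f=(f_i)$ and $\vec g=(g_j)$ be definable differentiable tuples on an interval in $M_{>0}$, with $\vec g$ $\mu$-valued. Let $\theta=t\,d/dt$. Suppose that, for rationals $\alpha_i$ and $\beta_j\neq0$,
\[
\theta f_i-\alpha_if_i\lesssim|\vec g|\,|\vec f|,\qquad \theta g_j-\beta_jg_j\lesssim|\vec g|^2 .
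\]
\begin{enumerate}
\item $\vec f$ vanishes everywhere or nowhere.
\item There is a definable $\mu$-valued function $V$ with $\theta V\geq|\vec g|$.
\item If $|\vec f(b)|\leq n|f_i(b)|$ for some $n\in\N$, then $|\vec f(t)|\geq\frac12|f_i(b)|\,(t/b)^{\alpha_i}$ for all $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a large integer $k$, the function $t^k|\vec f|^2$ is nondecreasing and $t^{-k}|\vec f|^2$ is nonincreasing. The same argument applies to $\vec g$.

(2) We may assume that $\vec g$ has no zero. Put $G=\sum\operatorname{sgn}(\beta_j)g_j^2$, $S=\sum|\beta_j|g_j^2$ and $\beta=\min|\beta_j|$. Then $\theta G=2S+O(|\vec g|^3)$ and $\bigl|\theta|\vec g|^2\bigr|\leq2S+O(|\vec g|^3)$. Since $|G|\leq|\vec g|^2$,
\[
\theta\bigl(G/|\vec g|\bigr)\geq S/|\vec g|-O(|\vec g|^2)\geq\beta|\vec g|/2 .
\]
Take $V=2G/(\beta|\vec g|)$.

(3) Assume $f_i(b)\neq0$. Dividing $\vec f$ by $t^{\alpha_i}$, we may assume $\alpha_i=0$. By the symmetry $t\mapsto1/t$ it suffices to treat $t\geq b$. Put $U=\sum_{\alpha_j\geq0}f_j^2$ and $W=\sum_{\alpha_j<0}f_j^2$. For some rational $\lambda>0$ and some $K\in\N$,
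\[
\theta U\geq-K|\vec g|(U+W),\qquad \theta W\leq-\lambda W+K|\vec g|(U+W).
\]
The function $n^2U-W$ is positive at $b$. At a first zero we would have $W\geq U>0$ by (1). Its derivative there would then be positive, because $|\vec g|$ is infinitesimal, and this is impossible. So $W<n^2U$ throughout, and $\theta U\geq-K'|\vec g|U$ for some $K'\in\N$. By (2), $U\cdot(1+2K'V)$ is nondecreasing. Hence $U(t)\geq U(b)/4\geq f_i(b)^2/4$.
\end{proof}

The \emph{order} of $f\in\cN(C)$ is the least $|\nu|$ with $\st\partial^\nu f\neq0$, or $\infty$ if there is none. Call $f$ \emph{monomialized} if $f=0$, or if $f/\ell\approx\kappa$ for a monomial $\ell$ and a real $\kappa\neq0$. A monomialized function has constant sign, and it remains monomialized under chart maps.

\begin{lemma}[Normalization]\label{lem:norm}
Let $f\in\cN(C)$. After shrinking, either $f=0$, or there is a monomial $\ell$ such that $f/\ell$ lies in $\cN(C)$ and has finite order. In the second case $\ell(\xi)/\ell'(\xi)$ is finite for every monomial $\ell'$ with $f\lesssim\ell'$.
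\end{lemma}

For $s=0$ this says that $f$ is monomialized after shrinking.

\begin{proof}
Let $I$ be the stable ideal generated by $f$ in a monomial ring. We prove:
\begin{itemize}
\item[$(*)$] After shrinking, either $I=0$, or there is a monomial $\ell$ such that $u/\ell$ satisfies (T2) for all $u\in I$, and $\st(u/\ell)\neq0$ for some $u\in I$.
\end{itemize}

\emph{$(*)$ implies the lemma.} Lemma~\ref{lem:closure}(4) gives $f/\ell\in\cN(C)$. We may take $u$ to be an iterated derivative of $f$. Then $u/\ell$ is a rational combination of iterated derivatives of $f/\ell$. By \eqref{eq:theta}, those involving some $\theta_i$ are infinitesimal. So $\st\partial^\nu(f/\ell)\neq0$ for some $\nu$.

Suppose $f\lesssim\ell'$ and $\varepsilon=\ell'(\xi)/\ell(\xi)$ is infinitesimal. Take the $\nu$-th finite difference of $(f/\ell)(\xi,\cdot)$ with step $h=\varepsilon^{1/(|\nu|+1)}$. It is $\lesssim\varepsilon$, but it is $\asymp h^{|\nu|}$ by the mean value theorem. This is a contradiction.

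\emph{Proof of $(*)$ for $s=0$.} Use induction on $r$. If $r=0$, then $I\subseteq E$, and we take for $\ell$ the largest absolute value of a generator.

Let $r\geq1$. After inverting and permuting coordinates, assume $\xi_1\leq\dots\leq\xi_r<1$. Write $x=(x',t)$ and $\xi=(\xi',\xi_r)$. All estimates below are for $x'$ in a sufficiently small polytope around $\xi'$. Choose $\vec f,\vec g$ by Lemma~\ref{lem:ideal}(2) and put $F=|\vec f|$. Lemma~\ref{lem:support} applies on each fibre of $P$ over $x'$, with constants independent of $x'$.

A \emph{section} is a monomial $b(x')$ with $(\xi',b(\xi'))\in P$. By Lemma~\ref{lem:closure}(2) and induction, the functions $f_i(x',b(x'))$ are monomialized. If they all vanish, then $I=0$ after shrinking, by Lemma~\ref{lem:support}(1). Otherwise apply Lemma~\ref{lem:support}(3) to the largest of them. This gives a monomial $\ell_b$, whose $t$-exponent is one of the $\alpha_i$, such that
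\[
\ell_b\lesssim F\text{ on whole fibres},\qquad \ell_b\asymp F\text{ on the graph of }b .
\]
If $\ell_b$ and $\ell_c$ have the same $t$-exponent, comparing them on the two graphs gives $\ell_b\asymp\ell_c$. So there are only finitely many $\ell_b$ up to $\asymp$. Let $\Lambda$ be the maximum of a set of representatives. Then $F\asymp\Lambda$ on every section.

Let $\ell$ be a representative that is largest at $\xi$, and let $\alpha$ be its $t$-exponent. The part of the fibre over $\xi'$ on which $\ell=\Lambda$ is an interval containing $\xi_r$. Its endpoints are $0$, $\infty$, or values of monomials at $\xi'$. By independence, such a value differs from $\xi_r$ by an infinite factor. Since $\xi_r<1$, the interval contains a section $b_+$ above $\xi_r$. It also contains a section $b_-$ below $\xi_r$, provided that some monomial value at $\xi'$ lies below $\xi_r$. For $r\geq2$, the value $\xi_1^2$ does. On these sections $F\asymp\ell$.

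There remains the \emph{exceptional case}, where $r=1$ and $\xi_1$ lies below all of $E_{>0}$. Here $\ell=\Lambda$ on $(0,b_+]$, and we claim that $F\asymp\ell$ near $0$. By (T3), Taylor's theorem and $\ell\lesssim F$, there is a monomial $\ell_0$ with $F/\ell_0\to1$ as $t\to0$. So $F\asymp\ell_0$ on some interval $(0,t_*]$. Apply Lemma~\ref{lem:support}(3) at a point $t_1$ with $t_1/t_*\in\mu$. The resulting power of $t$ is $\asymp\ell_0$ at $t_1$ and $\lesssim\ell_0$ on $(0,t_*]$, so it has the same exponent as $\ell_0$. Therefore $\ell_0\lesssim F$ on all of $P$. It follows that $\ell_0/\ell$ is finite at every point of $E\cap(0,b_+]$, while $\ell/\ell_0\lesssim1$ near $0$. Both are monomials over $E$, so $\ell_0\asymp\ell$, as claimed.

Now let $t$ lie between two points at which $F\asymp\ell$. Apply Lemma~\ref{lem:support}(3) at $t$ to the largest $f_i$. Evaluate at the upper point if $\alpha_i\geq\alpha$, and at the lower point otherwise. This gives $F\lesssim\ell$ at $t$, uniformly. Thus $F\asymp\ell$ for $b_-<t\leq b_+$, where $b_-=0$ in the exceptional case.

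On this region the functions $u_i=f_i/\ell$ are bounded by an integer and satisfy
\[
\theta u_i=(\alpha_i-\alpha)u_i+O(|\vec g|).
\]
If $\alpha_i=\alpha$, then $KV\pm u_i$ are nondecreasing in $t$ for some $K\in\N$, so $u_i\approx u_i(x',b_+(x'))$. The latter function is bounded and monomialized, so it satisfies (T2) after shrinking.

If $\alpha_i>\alpha$, then $\theta(u_i^2)\geq(\alpha_i-\alpha)u_i^2$ wherever $u_i$ is not infinitesimal. From such a point $t$ onward, $u_i^2$ grows at least like a positive power, so $b_+/t$ is finite. Symmetrically, if $\alpha_i<\alpha$, then $u_i$ is infinitesimal wherever $b_-/t$ is. Shrink $P$ so that $t/b_+$ and $b_-/t$ are $\mu$-valued. Then all $u_i$ satisfy (T2). Their standard parts do not all vanish, since $F\asymp\ell$. This proves $(*)$.

\emph{Proof of $(*)$ for $s>0$.} Let $\vec f$ generate $I$ and put $F=|\vec f|$. By stability, $\partial_jf_i\lesssim F$. Gr\"onwall's inequality on the segment from $(x,0)$ to $(x,y)$ gives $F(x,y)\asymp F(x,0)$. Hence
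\[
f_i(x,y)-f_i(x,0)\lesssim|y|\,F(x,0).
\]
By the case $s=0$, the $f_i(x,0)$ are monomialized after shrinking. If they all vanish, then $I=0$. Otherwise take for $\ell$ the largest of their monomials.
\end{proof}

\begin{theorem}[Monomialization]\label{thm:mon}
For any finitely many functions in $\cN(P\times\mu^s)$ there is a chart map $\pi:P'\times\mu^{s'}\to P\times\mu^s$, with $s'\leq s$ and sending base point to base point, under which all of them become monomialized.
\end{theorem}
\begin{proof}
It suffices to treat one function $f$ at a time. By Lemma~\ref{lem:norm} we may assume that $f$ has finite order $d$. We use lexicographic induction on $(s,d)$, for all $r$ at once. If $d=0$, which includes the case $s=0$, there is nothing to prove.

Let $d>0$. After a real linear change of $y$, assume $\st\partial_s^df\neq0$. Apply Lemma~\ref{lem:closure}(3) to $\partial_s^{d-1}f$, and translate $y_s$ by the resulting function. Put
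\[
b_j=\partial_s^jf|_{y_s=0}/j!\quad(j<d),\qquad b_d=\st(\partial_s^df)/d! .
\]
Then $b_{d-1}=0$. By induction on $s$, a chart map in the remaining variables monomializes all the $b_j$. Pull back by its product with the identity in $y_s$. If this lowers the number of $y$-variables, we are done by induction. Otherwise there are three cases.
\begin{itemize}
\item $\eta_s=0$. Restrict to $y_s=0$. This lowers $s$.
\item $\eta_s\neq0$ and $(\xi,|\eta_s|)$ is independent. By (S1), choose $c\in\mu\cap E$ above $|\eta_s|$. Substitute $y_s=\pm x_{r+1}$, with the new inequality $x_{r+1}<c$. This lowers $s$.
\item Otherwise, by (S2), $\eta_s=\sigma m(\xi)(1+\zeta)$ for a sign $\sigma$, a monomial $m$ and some $\zeta\in\mu$. Shrink so that $m$ is $\mu$-valued. Substitute $y_s=\sigma m(x)(1+z)$, and call the resulting function $\tilde f$.
\end{itemize}
In the third case, Taylor's theorem gives, for $k\leq d$,
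\[
\partial_z^k\tilde f=\partial_z^k\sum_{j\leq d}b_j(\sigma m)^j(1+z)^j+\varepsilon_km^d
\]
with $\mu$-valued $\varepsilon_k$. Let $\ell'$ be the largest of the monomials belonging to the nonzero functions $b_jm^j$. After shrinking,
\[
\partial_z^k\tilde f/\ell'\approx Q^{(k)}(1),\qquad\text{where }Q(Y)=\sum_{j\leq d}\st\bigl(b_j(\sigma m)^j/\ell'\bigr)Y^j .
\]
The real polynomial $Q$ is nonzero and has no $Y^{d-1}$ term, so it is not a multiple of $(Y-1)^d$. Hence $Q^{(k)}(1)\neq0$ for some $k<d$.

Let $\ell$ be the monomial that Lemma~\ref{lem:norm} gives for $\tilde f$. Since $\tilde f\lesssim\ell'$, the ratio $\ell(\xi)/\ell'(\xi)$ is finite. So $\partial_z^k(\tilde f/\ell)$ is not infinitesimal, and $\tilde f/\ell$ has order less than $d$. The induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Take a quantifier-free formula over $E$ with a solution in $M$. After adding variables, function symbols occur only in conjuncts $w=\Phi^n_i(v)$. Strengthen each such conjunct by whichever of $v<-n$, $|v|\leq n$ and $v>n$ holds at the solution. In the two outer cases, replace $\Phi_i^n(v)$ by $\Phi_i(\pm n)$. Infinite coordinates and parameters now occur only polynomially. Write each as $1/u$ with $u\neq0$, and clear denominators. We are left with sign conditions on $\LD$-terms $e$ over $E\cap\cO$, satisfied at a finite point $a$.

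Write $a=a_0+\eta$ with $a_0\in\R^s\subseteq E^s$ and $\eta\in\mu^s$. Consider the chart $\mu^s$ with $r=0$ and base point $\eta$. Evaluate all terms at $a_0+y$. Let $R$ be the local ring generated by $y$, the parameters, and all coordinates of $\Phi(e')$ for every subterm $\Phi_i(e')$. These generators are tame by Lemma~\ref{lem:st} and (F1). By (ODE), $R$ is closed under the $\partial_j$. For $u\in R$, the series $\sum_\nu(-y)^\nu\partial^\nu u/\nu!$ converges in $\widehat R$ to a weight vector congruent to $u$ modulo $(y)$. So $y$ and weight vectors generate $\fp\widehat R$, and $R$ is a monomial ring.

Apply Theorem~\ref{thm:mon} to the functions $e(a_0+y)$. On the new chart they have constant signs, namely their signs at $a$. The image of any $E$-point under $a_0+\pi$ is therefore a solution in $E$.
\end{proof}

\begin{corollary}[O-minimality]\label{cor:omin}
Every model of $\cT$ is o-minimal.
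\end{corollary}
\begin{proof}
Let $X\subseteq[-1,1]$ be infinite and definable in a model $E$. In some elementary extension $M$ it has a point $a\notin E$, and we may assume that the pair is $\aleph_1$-saturated. By model completeness, $X$ has an existential definition. The preceding proof then yields a tame function on a chart that takes all its values in $X$, with value $a$ at the base point. Every semialgebraically connected component of a polytope is defined over $E$. So a definable path in the chart joins the base point to an $E$-point, where the value differs from $a$. Hence $X$ contains an interval.

By taking reciprocals, every infinite definable subset of a model has interior. The boundary of a definable set $X$ contains no interval, for such an interval would meet $X$ in an infinite set without interior. So the boundary is finite, and by (DC) the set $X$ is a finite union of points and intervals.
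\end{proof}

\section{Convergence and relative completeness}

The normal form reduces both questions to compact formulas. Convergence is the easier one.

\begin{theorem}[Convergence for all formulas]\label{thm:conv}
Given a bounded formula $\phi$ and a box $B$, one can compute an integer $k$ and a sequence of quantifier-free $\folr$ formulas $\phi_1,\phi_2,\dots$ with the following property. At every $a\in B$, the truth value of $\phi_n(a)$ changes at most $k$ times and eventually equals that of $\phi(a)$. Moreover, $\ThB(\R_D)$ is truth-table reducible to the halting problem.
\end{theorem}
\begin{proof}
Let $\chi_i\equiv\exists y{\in}B_i\;e_i=0$, for $i\leq k$, be the constituents of the normal form. Solutions of IVPs are computable, so one can compute rational polynomials $p_{i,m}$ within $1/m$ of $e_i$ on $B\times B_i$. Put
\[
\chi_{i,n}\equiv\bigwedge_{m\leq n}\exists y{\in}B_i\;|p_{i,m}|\leq1/m .
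\]
If $\chi_i(a)$ holds, then so do all $\chi_{i,n}(a)$. If it fails, then $\min_{B_i}|e_i(a,\cdot)|>2/m$ for some $m$, and $\chi_{i,n}(a)$ fails for $n\geq m$. In either case the truth value changes at most once. Obtain $\phi_n$ by substituting $\chi_{i,n}$ for $\chi_i$ and eliminating quantifiers. For a sentence, the falsity of each $\chi_i$ is a halting question.
\end{proof}

\begin{remark}[Sharpness]
The approximants cannot be required to imply $\phi$, since every semialgebraic subset of the graph of $e^x$ is finite. The quantifier block in Theorem~\ref{thm:nf} cannot be removed either, by Osgood's example \cite{Osg}. If the surface $\{(u,uy,ue^y):u,y\in[0,1]\}$ had a quantifier-free definition, a nonzero analytic function would vanish on it. Its homogeneous parts $H_d$ at the origin would satisfy $H_d(1,y,e^y)=0$, so they would all be zero.
\end{remark}

The next theorem concentrates all the inexactness of a bounded sentence in one number.

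\begin{theorem}[Completeness relative to one equation]\label{thm:rel}
For every true bounded sentence $\phi$ there is a differentially-defined function $h$ such that $h(1)=0$ is true, and both $\cT$ and $\dL$ prove
\[
h(1)=0\rightarrow\phi .
\]
\end{theorem}

The proof reaches a witness along a trajectory that starts at rational data. It uses two lemmas.

\begin{lemma}[{Wilkie \cite[Theorem~5.1]{Wil}}]\label{lem:wilkie}
Let $A\supseteq\Q[x]$ be a Noetherian ring of $C^\infty$ functions on $\R^n$ that is closed under partial derivatives. If $G\in A$ has a zero, then it has a zero $a$ such that $F(a)=0$ and $\det DF(a)\neq0$ for some $F\in A^n$.
\end{lemma}

\begin{lemma}[Global reparametrization]\label{lem:global}
Let $X'=q(X)$ be a polynomial IVP with rational data at time $0$ whose solution exists on $[0,1]$. Then $\dL$ proves global existence for
\[
v'=1,\qquad u'=-4v^3u^2,\qquad Y'=4v(1-v^4)u^2\,q(Y),
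\]
with initial value $(0,1,X(0))$ at time $0$. Its solution satisfies $Y(1)=X(1)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:proofs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
By Theorem~\ref{thm:nf}, $\phi$ is provably a Boolean combination of sentences $\exists y{\in}B\;e(y)=0$. The false ones are refutable in $\cT$ by Lemma~\ref{lem:st}. The conjunction of the true ones is again of this shape. So assume that $\phi$ is a true sentence of this shape.

Express the box by equations with slack variables, and introduce a new variable for each argument of a function symbol. Then $\phi$ follows from $G(x)=0$ for any finite $x$, where $G$ has a real zero and is a rational polynomial in $x$ and in tuples $Z_j=\Phi^{(j)}(x_j)$. Here each variable $x_j$ carries at most one IVP. The ring $A$ of all such polynomials is Noetherian and closed under derivatives. Let $x^0$ be the point whose coordinates are the initial times of these IVPs, or $0$ where there is none. All members of $A$ take rational values at $x^0$.

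Choose $a$ and $F$ by Lemma~\ref{lem:wilkie}. After multiplying $F$ by a rational matrix, there is $\rho>0$ such that $\|DF-\mathrm{Id}\|\leq\frac12$ within distance $3\rho$ of $a$. Pick a rational point $b$ with $|b-a|<\rho$ and $|F(b)|<\rho/4$. Put
\[
c(t)=x^0+t(b-x^0),\qquad H(x,t)=(1-t^N)(x-c(t))+t^NF(x).
\]
On the closed ball of radius $\rho$ around $c(t)$, the map $x\mapsto x-H(x,t)$ has derivative $t^N(\mathrm{Id}-DF)$. It moves the centre by $t^N|F(c(t))|$. For $t$ in some interval $[t_1,1]$ with $t_1<1$, these have norm at most $\frac12$ and $\rho/4$ for every $N$. On $[0,t_1]$ the same bounds hold once $N$ is large.

So for every $t\in[0,1]$ the map is a contraction of the ball. Its fixed point $x(t)$ lies in the interior and is a nonsingular zero of $H(\cdot,t)$. The path $x(t)$ is analytic, with $x(0)=x^0$ and $x(1)=a$, and it satisfies $x'=-(D_xH)^{-1}\partial_tH$. Consequently the tuple
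\[
\bigl(t,\ x,\ Z,\ 1/\det D_xH,\ G\bigr)
\]
solves a polynomial IVP with rational data on $[0,1]$, in which the equations for $Z$ and $G$ are given by the chain rule. Lemma~\ref{lem:global} turns its coordinates into symbols of $\LD$. Denote those for $x$, $Z$ and $G$ by $\bar x$, $\bar Z$ and $h$. In $\R_D$ we have $h(1)=G(a)=0$.

Now work in any model of $\cT$. On $[0,1]$, both $\bar Z_j$ and $\Phi^{(j)}\circ\bar x_j$ are bounded solutions of $Z'=\bar x_j'\,p^{(j)}(Z)$ with the same initial value. They agree by Gr\"onwall's inequality. Thus $h-G\circ\bar x$ has derivative zero and vanishes at $0$. So $h(1)=0$ implies $G(\bar x(1))=0$, and hence $\phi$. Lemma~\ref{lem:dl} transfers the implication to $\dL$.
\end{proof}

\begin{corollary}[Reduction to zero testing]\leavevmode
\begin{enumerate}
\item $\dL$ proves all true bounded sentences if and only if it proves all true equations $h(1)=0$.
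\item Every true bounded sentence is derivable in $\dL$ with one use of the sound infinitary rule that infers $h(1)=0$ from the premises $|h(1)|<\delta$, for all $\delta\in\Q_{>0}$.
\item $\ThB(\R_D)$ is Turing equivalent to the problem of deciding whether $h(1)=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) is immediate. In (2), true premises are provable by Lemmas~\ref{lem:st} and~\ref{lem:dl}. For the nontrivial direction of (3), search for a function $h$ accepted by the oracle together with a proof of $h(1)=0\rightarrow\phi$ or of $h(1)=0\rightarrow\neg\phi$.
\end{proof}

\section{Conclusion}

The differential equations and the least upper bound principle suffice to rewrite every bounded formula over $\R_D$, exactly and effectively, as a Boolean combination of compact formulas. Purity is therefore unnecessary for convergent approximation. What separates approximate from exact completeness is the provability of true equations $h(1)=0$. Whether $\dL$ proves all of these, and whether they are decidable at all, remains open. The algorithms given here rely on proof search, so explicit complexity bounds are also left open.

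\appendix
\section{Deriving the axioms in $\dL$}\label{app:dl}

\begin{proof}[Proof of Lemma~\ref{lem:dl}]
(DC) The real induction axiom RI \cite{PT}, taken for the clock, reads
\[
[x'{=}1]P\leftrightarrow\forall y\,[x'{=}1\,\&\,P\lor x{=}y]\bigl(x{=}y\rightarrow P\land\langle x'{=}1\,\&\,P\lor x{=}y\rangle\,x{\neq}y\bigr).
\]
The solution axiom \cite{Pla17} rewrites $[x'{=}1\,\&\,Q]P$ as $\forall z{\geq}x\,\bigl((\forall w{\in}[x,z]\,Q(w))\rightarrow P(z)\bigr)$. RI thereby becomes ordinary real induction. It says that $P$ holds on $[a,\infty)$ provided that, whenever $y\geq a$ and $P$ holds on $[a,y)$, it also holds on $[y,z]$ for some $z>y$.

Let $S$ be a definable set that contains $a$ and has no supremum. Let $P(x)$ say that $x$ is not an upper bound of $S$. If $P$ holds on $[a,y)$, then $y$ is not an upper bound, as it would be the least one. So $P$ holds on some $[y,z]$ with $z>y$. By real induction, $S$ is unbounded.

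(ODE) The initial values and the differential axioms $(\Phi_i(e))'=p_i(\Phi(e))\,(e)'$ are derivable from the function interpretation axiom \cite[Section~3.2]{GTMP}. Differential induction along the clock then proves that a term is nondecreasing on any interval where its syntactic derivative is nonnegative. By \cite[Theorem~3.3]{PQ}, $\dL$ proves uniform polynomial approximations of $\Phi$ on $[-n,n]$. It therefore proves a bound $2K$ on the syntactic second derivatives there. Two applications of monotonicity give
\[
|\Phi_i(u)-\Phi_i(t)-(u-t)\,p_i(\Phi(t))|\leq K(u-t)^2\qquad(|t|,|u|\leq n),
\]
which implies the derivative axiom. The axioms $\Phi^n=\Phi^{n+1}\circ c_n$ hold by the reading of $\Phi^n$. Finally, $\dL$ contains first-order logic.
\end{proof}

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:st}]
By induction on terms it suffices to treat $\Phi$ on $[-n,n]$. Let $\Phi_\R$ be the real solution. Let $L\in\N$ be a Lipschitz constant of $p$ on a rational ball containing all points within distance $2$ of $\Phi_\R([-n,n])$. Given a small rational $\varepsilon>0$, choose a rational polynomial path $z$ with $z(t_0)=X$ such that, on $[-n,n]$,
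\[
|z-\Phi_\R|^2\leq\varepsilon,\qquad|z'-p(z)|^2\leq\varepsilon .
\]
The second inequality, the bound on $z$ and the Lipschitz condition are $\folr$ statements, so they hold in $M$. Hence $w=|\Phi-z|^2+\varepsilon$ satisfies
\begin{equation}\label{eq:tube}
|w'|\leq2|\Phi-z|\bigl(L|\Phi-z|+\sqrt\varepsilon\bigr)\leq(2L+1)w
\end{equation}
as long as $w\leq1$. Since $w(t_0)=\varepsilon$, Gr\"onwall's inequality gives $w\leq K\varepsilon$ up to the first point on either side where $w=1$. Here $K\in\N$ does not depend on $\varepsilon$. For small $\varepsilon$ there is thus no such point. Letting $\varepsilon\to0$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
We first check tameness. In each case (T2) is clear or assumed. In (T3), $N$ may be replaced by any multiple, so one $N$ serves finitely many functions.

\emph{Algebraic operations.} Sums and products of tame functions are tame, and so is $1/f$ if $\st f\neq0$. A $\mu$-valued monomial restricts on a ray to $ct^q$ with $q\geq0$, so it is tame.

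\emph{Composition.} Suppose the $x$-components of $\pi$ are monomials and its $y$-components are tame. Then $\pi$ sends rays to rays. Along a ray, its $y$-components restrict at $t=0$ to $\mu$-valued members of $\cE_{s'}$. The chain rule and (F1) show that $f\circ\pi$ is tame whenever $f$ is.

\emph{Implicit functions.} In (3), assume $\st\partial_sg>0$. For a suitable $n\in\N$, the difference quotients of $g$ in $y_s$ lie in $[1/n,n]$. Then $\omega$ is the unique root with $|\omega|\leq n|g(x,y',0)|$, where $y'=(y_1,\dots,y_{s-1})$. So it is definable, and it is smooth by the implicit function theorem. Along a ray, the bounds on difference quotients persist at $t=0$. Hence $\omega$ extends continuously, and its restriction to $t=0$ lies in $\cE_{s-1}$ by (F3). Its derivatives are polynomials in $1/\partial_sg$ and in derivatives of $g$, evaluated on its graph. This gives (T3).

\emph{Division.} Along a ray, after choosing $N$, we have $\ell=ct^k$ with $k$ an integer, and $u/\ell$ is bounded. It therefore suffices to divide by $t$ a function $G(t,y)$ that has the property in (T3) and vanishes at $t=0$. We have
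\[
\partial_t\bigl(t^{j+1}\partial_t^j(G/t)\bigr)=t^j\,\partial_t^{j+1}G,
\]
and the function differentiated on the left tends to $0$ with $t$. Cauchy's mean value theorem gives
\[
\partial_t^j(G/t)(t,y)=\partial_t^{j+1}G(t',y)/(j+1)\quad\text{for some }t'\in(0,t).
\]
The same holds for the $y$-derivatives of $G$. This gives (T3).

It remains to exhibit monomial rings. All the identities below extend to completions by continuity.

(1) Constants and monomials are weight vectors. Given two monomial rings, the local ring they generate is closed under the derivations. The images of their completions generate a dense subalgebra of its completion, and weight vectors map to weight vectors.

(2) Take monomial rings $R\ni f$ and $R'$, with all $y_j\circ\pi$ in $R'$. For each derivation $D$ of $C'$ and each $u\in R$,
\[
D(u\circ\pi)=\sum_i\lambda_i\,(\theta_iu)\circ\pi+\sum_jD(y_j\circ\pi)\,(\partial_ju)\circ\pi .
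\]
The $\lambda_i$ are rational constants, and they vanish if $D$ is a $y$-derivation. So the local ring generated by $R\circ\pi$ and $R'$ is closed under the derivations, and weight vectors pull back to weight vectors. It is therefore a monomial ring.

(3) Let $R\ni g$ be a monomial ring and $\pi(x,y')=(x,y',\omega)$. The quotient $R\circ\pi$ of $R$ contains $\omega$. It is closed under the derivations, because $D\omega=-(Dg/\partial_sg)\circ\pi$. Weight vectors pull back to weight vectors as in (2).

Modulo $\fp^2\widehat R$, the element $g$ is a real linear combination of the $y_j$ and of weight vectors in $\fp\widehat R$. Applying $\partial_s$ shows that the coefficient of $y_s$ is $\st\partial_sg\neq0$. By Nakayama's lemma, $g$ can replace $y_s$ among the generators of $\fp\widehat R$. Since $g\circ\pi=0$, the ring $R\circ\pi$ is monomial.

(4) Let $R'$ be the local ring generated by the given ring $R$ and the quotients $f_i/\ell$, for generators $f_i$ of $I$. If $\ell=cx^\lambda$, then
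\[
\theta_i(u/\ell)=(\theta_iu-\lambda_iu)/\ell,\qquad\partial_j(u/\ell)=(\partial_ju)/\ell .
\]
So $R'$ is closed under the derivations. The $R$-linear map $u\mapsto u/\ell$ extends to a map $I\widehat R=I\otimes_R\widehat R\to\widehat{R'}$, which sends weight vectors to weight vectors. By Lemma~\ref{lem:ideal}(1), each $f_i/\ell$ is an $\widehat R$-linear combination of weight vectors. Hence $R'$ is monomial.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:global}]
Put $\tau(v)=2v^2/(1+v^4)$, which maps $\R$ onto $[0,1]$ and fixes $0$ and $1$. The solution is $u=1/(1+v^4)$ and $Y=X(\tau(v))$, with $v$ equal to the time. So $Y(1)=X(1)$.

Choose $L$, and then $z$ for a given $\varepsilon$, as in the proof of Lemma~\ref{lem:st}, for $X$ on $[0,1]$. Put $w=|Y-z(\tau(v))|^2+\varepsilon$. As in \eqref{eq:tube}, every real solution with $u(1+v^4)=1$ satisfies $|w'|\leq(2L+1)|\tau'(v)|\,w$ while $w\leq1$. Choose $k\in\N$ such that
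\[
(2L+1)|\tau'(v)|\leq\frac{k}{2(1+v)^2}\quad\text{for all }v\geq0,
\]
and then take $\varepsilon<2^{-k}$. The right-hand side is at most the logarithmic derivative of $(2-1/(1+v))^k$. Therefore
\[
v\geq0\ \land\ u(1+v^4)=1\ \land\ w\leq\varepsilon\bigl(2-\tfrac1{1+v}\bigr)^k
\]
is a semialgebraic invariant containing the initial state. $\dL$ proves every true semialgebraic invariant \cite{PT}, so it proves a constant bound on $u$ and $Y$. The bounded differential ghost axiom BDG \cite{TP} allows provably bounded variables to be dropped from an ODE. It thus reduces forward existence to that of the clock $v'=1$. Backward time is symmetric, since $\tau$ is even.
\end{proof}

\end{document}
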